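\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Nodal solutions for general nonlinearities]{Sign changing solutions with any prescribed number of nodes for an equation with a $p$-Laplace operator and a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $N>1$ and $p>1$, we prove that $\Delta_pu+f(u)=0$ has decaying radial solutions with any prescribed number of nodes under assumptions of Berestycki--Lions type. The function $f$ is merely continuous and need not be odd. Its growth is restricted only through its primitive, on one side and along one sequence, and the growth threshold is optimal. The proof combines a descent scheme that creates no sign changes with a pointwise bound coming from the dissipation of the energy.
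\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We look for sign changing radial solutions of $\Delta_pu+f(u)=0$ on $\R^N$ that vanish at infinity, that is, for solutions of
\begin{equation}\label{P}
\begin{gathered}
\big(r^{N-1}\phi_p(u')\big)'+r^{N-1}f(u)=0\,,\quad r>0\,,\\
u'(0)=0\,,\quad\lim_{r\to\infty}u(r)=0\,,
\end{gathered}
\end{equation}
where $\phi_p(s)=|s|^{p-2}s$. Both $p>1$ and $N>1$ are arbitrary real numbers. Solutions are classical: $u\in C^1([0,\infty))$ and $\phi_p(u')\in C^1(0,\infty)$.

Let $F(s)=\int_0^sf$ and $F^\pm=\max\{\pm F,0\}$, and let $p^*=Np/(N-p)$ if $N>p$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $f$ is continuous on $\R$.
\item[(A2)] There are $\xi_-<0<\xi_+$ with $F(\xi_-)>0$ and $F(\xi_+)>0$.
\item[(A3)] If $N>p$, then $\limsup_{s\to0}F(s)/|s|^{p^*}\le0$. If $N\le p$, then $F\le0$ near $0$, and $F$ does not vanish identically on any interval with endpoint $0$.
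\item[(A4)] At least one of the following holds:
\begin{itemize}
\item[(a)] $f$ vanishes at some $s>0$ where $F(s)>0$;
\item[(b)] $N>p$ and $\liminf_{s\to+\infty}F(s)/s^{p^*}\le0$;
\item[(c)] $N=p$ and $\liminf_{s\to+\infty}s^{-p/(p-1)}\log\big(1+F^+(s)\big)=0$;
\item[(d)] $N<p$.
\end{itemize}
\end{itemize}
Assumption (A3) forces $f(0)=0$, and (A2) is necessary for a sign changing solution to exist. Nothing is required as $s\to-\infty$. To obtain compact supports we use a stronger form of (A3):
\begin{itemize}
\item[(CS)] near $0$, $F\le0$ and $|F|^{-1/p}$ is integrable.
\end{itemize}

Section~\ref{S:CSP} deals with the energy and the compact support principle, and Section~\ref{S:Prop} with pointwise bounds. In Section~\ref{S:Scheme} we construct nodal solutions on bounded intervals. Section~\ref{S:Exist} contains the main result, Theorem~\ref{Main}: \emph{under {\rm(A1)--(A4)}, for every $k\ge0$, problem \eqref{P} has a solution with $u(0)>0$ and exactly $k$ nodes, which is compactly supported if {\rm(CS)} holds.} In Section~\ref{S:Qual} we order the initial values and estimate the supports under an additional assumption. We also show there that the bound $0$ in (A4)(b) and (A4)(c) cannot be replaced by any positive number. Two elementary facts are proved in the Appendix.

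\medskip
Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite[Theorem 5.1]{DGM} obtained compactly supported solutions with $k$ nodes for $N>p$, extending \cite{BDO}. Among their assumptions, $f$ is locally Lipschitz away from $0$, decreasing near $0$, monotone and $p$-superlinear at infinity, has no nontrivial zero where $F\ge0$, and satisfies $\liminf_{|s|\to\infty}F(\theta s)/(sf(s))>1/p^*$ for some $\theta\in(0,1)$. The most general results that we know of for \eqref{P} are those of Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} and of Cort\'azar, Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite{CDGM}, also proved by shooting. They dispense with superlinearity and with (CS). They retain the Lipschitz condition, a prescribed sign structure for $f$ and $F$, and a subcriticality condition of Pohozaev type that goes back to \cite{GST}. The paper \cite{CDGM} also allows general weights, which we do not consider.

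For \eqref{P}, the hypotheses of \cite{DGM} and of \cite{CDGM} imply (A1)--(A4); see Remark~\ref{Compare}. Our assumptions also allow arbitrary zeros and oscillations of $f$, supercritical growth at $-\infty$, and, if $N>p$, a primitive that is positive near $0$. They cover $f(s)=s^{p^*-1}(\log s)^{-\zeta}$ at $+\infty$ for every $\zeta>0$, whereas \cite{CDGM} needs $\zeta>p/(N-p)$. For ground states, various subcriticality conditions are compared in \cite{FG}. Nonlinearities that are subcritical on one side only were studied on a ball in \cite{CKT}.

For $p=2$ and $N\ge3$, Berestycki and Lions \cite{BL} found infinitely many radial solutions when $f$ is continuous and odd, has positive mass, satisfies (A2), and $\limsup_{s\to\infty}f(s)/s^{2^*-1}\le0$. As recalled in \cite{GJL}, their theorem does not give the number of nodes. Solutions with $k$ nodes were obtained under further hypotheses in \cite{JK,MTW,Gr,BW}, among others. Theorem~\ref{Main} shows that the assumptions of \cite{BL} suffice, and to our knowledge it is new even in this case. Uniqueness holds for special nonlinearities \cite{Tang,YZ} but not in general \cite{CGH}.

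\medskip
Our main tool is a time discretization of the parabolic equation associated with \eqref{P}. The use of a parabolic flow, the monotonicity of the number of zeros and a degree argument to produce nodal solutions is due to Conti, Merizzi and Terracini \cite{CMT}; see also \cite{LW}. We let the diffusion coefficient decrease slowly along the iteration, which is a form of the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}, and we start from functions with long plateaus, as in \cite{BL}. The resulting gradient bound depends only on the values of $F$ on $[\xi_-,\xi_+]$. Proposition~\ref{Pointwise} then keeps the extrema of the solution away from both $0$ and $\infty$.

\medskip
Throughout, (A1) is in force and $p'=p/(p-1)$. A \emph{node} is a zero in the interior of the support. For a function $u$ on an interval $(a,b)$ we write
\[
T(u)=\int_a^b|u'|^p\,r^{N-1}dr\,,\qquad E(r)=\frac{|u'(r)|^p}{p'}+F(u(r))\,.
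\]
We also set $W(s)=\big|\int_0^s(F^-)^{1/p'}\big|$. This function is monotone on each side of $0$. If $N\le p$ and (A3) holds, then $W(s)>0$ for $s\ne0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy and compact support principle}\label{S:CSP}

We shall approximate \eqref{P} on bounded intervals. We therefore consider, for $0\le a<b\le\infty$, the problem
\begin{equation}\label{Pab}
\big(r^{N-1}\phi_p(u')\big)'+r^{N-1}f(u)=0\ \text{ on }(a,b)\,,\quad u'(a)=0\,,\quad u(b)=0\,,
\end{equation}
where $u(\infty)$ denotes the limit.

\begin{lemma}\label{Energy}
Let $u\not\equiv0$ solve \eqref{Pab} and let $R=\sup\{r:u(r)\ne0\}$. Then $E$ is nonincreasing and
\begin{equation}\label{diss}
E(r)\ge(N-1)\int_r^b\frac{|u'(s)|^p}{s}\,ds\,,
\end{equation}
with equality if $b=\infty$. All zeros of $u$ in $[a,R)$ are simple, and $F(u)=E>0$ at every critical point in $[a,R)$. In particular $u(a)\ne0$.
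\end{lemma}

\begin{proof}
The equation gives $E'=-(N-1)|u'|^p/r$. If $b<\infty$, then $E(b)\ge0$. If $b=\infty$, then $E\ge F(u)\to0$, so $E$ and $|u'|$ have finite limits. These limits vanish because $u$ is bounded. This proves \eqref{diss}. Hence $E>0$ on $[a,R)$, and the other assertions follow.
\end{proof}

The next lemma is a radial version of the compact support principle; compare \cite{PSZ} and \cite[Lemma 2.1]{DGM}.

\begin{lemma}\label{CSP}
Under {\rm(CS)}, every solution of \eqref{P} has compact support. Conversely, if $sf(s)\le0$ near $0$ and \eqref{P} has a compactly supported solution $u\not\equiv0$, then $|F|^{-1/p}$ is integrable on at least one side of $0$.
\end{lemma}

\begin{proof}
Let $u\not\equiv0$. In both cases $F(u)\le0$ on some interval $[r_0,R)$. By Lemma~\ref{Energy}, $u$ is strictly monotone there and $|u'|^p\ge|F(u)|$. Thus $R-r_0\le\big|\int_0^{u(r_0)}|F|^{-1/p}\big|$, which proves the first assertion.

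For the second, let $\nu=p'(N-1)$, so that $(r^\nu E)'=\nu r^{\nu-1}F(u)$. Since $E(R)=0$ and $|F(u)|$ is nonincreasing near $R$, we have
\[
E(r)\le\big((R/r)^\nu-1\big)|F(u(r))|\le|F(u(r))|
\]
for $r$ close to $R$. Hence $|u'|\,|F(u)|^{-1/p}\le(2p')^{1/p}$, and we integrate up to~$R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the solutions}\label{S:Prop}

In this section $u$ solves \eqref{Pab} and $T(u)\le K$ for some $K>0$. If $b<\infty$ we extend $u$ by $0$ beyond $b$. H\"older's inequality gives, for $0<t\le\rho\le\infty$,
\begin{equation}\label{H1}
\int_{(t,\rho)\cap(a,b)}|u'|\,ds\le K^{1/p}\Big(\int_t^\rho s^{-\frac{N-1}{p-1}}ds\Big)^{1/p'}.
\end{equation}

\begin{lemma}\label{Decay}
For $r\ge a$ we have $r^{N-1}W(u(r))\le K$. If $N>p$, we also have $r^{(N-p)/p}|u(r)|\le C(N,p)\,K^{1/p}$.
\end{lemma}

\begin{proof}
Wherever $E\ge0$ we have $|u'|^p\ge F^-(u)$, and therefore
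\begin{equation}\label{Wu}
|u'|^p\ge F^-(u)^{1/p'}|u'|=|(W(u))'|\,.
\end{equation}
Integration over $(r,b)$ gives the first bound. The second follows from \eqref{H1} with $t=r$ and $\rho=\infty$.
\end{proof}

The next estimate bounds $u(r)$ by the energy at the same point. It requires no growth condition on $f$.

\begin{prop}\label{Pointwise}
If $N\le p$, assume that $W(\xi_\pm)\ge\omega>0$ for some $\xi_-<0<\xi_+$. Then $|u(r)|\le\Psi(E(r))$ for all $r\in[a,b)$, where
\[
\Psi(e)=\begin{cases}
C\,K^{1/N}e^{1/p^*}&\text{if }N>p\,,\\
C\,\big(1+\log(1+e)\big)^{1/p'}&\text{if }N=p\,,\\
C&\text{if }N<p\,.
\end{cases}
\]
The constant $C$ depends only on $N$ and $p$ in the first case, and only on $N$, $p$, $K$, $\xi_\pm$ and $\omega$ in the other two.
\end{prop}

\begin{proof}
We may assume that $e=E(r)>0$, since otherwise $u(r)=0$. For $t>r$, H\"older's inequality and \eqref{diss} give
\[
\int_r^t|u'|\,ds\le\Big(\int_r^b\frac{|u'|^p}{s}\,ds\Big)^{1/p}\Big(\int_0^ts^{p'-1}ds\Big)^{1/p'}\le t\,\Big(\frac e{N-1}\Big)^{1/p}.
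\]
Together with \eqref{H1}, this shows that for all finite $t>0$ and all $\rho\in[t,\infty]$,
\begin{equation}\label{H2}
|u(r)|\le t\,\Big(\frac e{N-1}\Big)^{1/p}+K^{1/p}\Big(\int_t^\rho s^{-\frac{N-1}{p-1}}ds\Big)^{1/p'}+|u(\max\{r,\rho\})|\,.
\end{equation}
If $N>p$, take $\rho=\infty$ and $t=(K/e)^{1/N}$. The first two terms are then multiples of $K^{1/N}e^{1/p^*}$ and the last one vanishes.

If $N\le p$, take $\rho=(2K/\omega)^{1/(N-1)}$. By Lemma~\ref{Decay}, the last term of \eqref{H2} is at most $\max|\xi_\pm|$. We conclude by choosing $t=\rho\,(1+e)^{-1/p}$ if $N=p$, and by letting $t\to0$ if $N<p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A descent scheme and nodal solutions on bounded intervals}\label{S:Scheme}

We first explain how sign changes are counted. Fix an integer $k\ge0$. For a continuous function $u$ on $[a,b]$ with $u(b)=0$, set
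\[
\Theta^\pm(u)=\sup_{r_0\le\dots\le r_k}\ \min_{0\le j\le k}\big(\pm(-1)^ju(r_j)\big)\,.
\]
These quantities are nonnegative and $1$-Lipschitz for the uniform norm. We say that $u$ is \emph{of type $k$} if $\Theta^-(u)=0<\Theta^+(u)$. Such a function alternates in sign at $k+1$ points, starting with a positive value, but not at $k+2$ points. Thus $\{u\ne0\}$ is the union of nonempty sets $\Omega_0,\dots,\Omega_k$, each to the left of the next, with $(-1)^ju>0$ on $\Omega_j$. We define the \emph{amplitudes} $m_j(u)=\max_{\Omega_j}|u|$, so that $\Theta^+(u)=\min_jm_j(u)$.

The amplitudes are continuous, for the uniform norm, on the set of functions of type $k$. Indeed, fix $r_j\in\Omega_j$ and put $r_{-1}=a$, $r_{k+1}=b$. Then $m_j(v)=\max_{[r_{j-1},r_{j+1}]}(-1)^jv$ for every $v$ of type $k$ close to $u$.

In this section $0<a\le1$, $a<b<\infty$, and we assume that
\begin{equation}\label{nice}
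\begin{gathered}
f\text{ is globally Lipschitz},\quad\sup_\R F<\infty\,,\\
sf(s)\le0\ \text{ for }|s|\le\delta\,,\ \text{ for some }\delta>0\,.
\end{gathered}
\end{equation}
Let $X=\{u\in W^{1,p}(a,b):u(b)=0\}$. Subsets of $X$ on which $T$ is bounded are relatively compact in $C([a,b])$. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $L^2((a,b),r^{N-1}dr)$, and set
\[
J_\mu(u)=\frac\mu p\,T(u)-\int_a^bF(u)\,r^{N-1}dr\,,\qquad\mu\in[1,2]\,.
\]
Let $L>0$ be a Lipschitz constant of $f$ and let $\tau_0=1/(2L)$. For $\tau\in[0,\tau_0]$ and $u\in X$, we define $S_{\tau,\mu}u$ as the unique minimizer on $X$ of the strictly convex functional
\[
z\mapsto\frac{\tau\mu}p\,T(z)+\frac12\,\|z-u-\tau f(u)\|^2.
\]
Thus $S_{0,\mu}u=u$. For $\tau>0$, the function $w=S_{\tau,\mu}u$ belongs to $C^1([a,b])$ and satisfies
\begin{equation}\label{EL}
\tau\mu\,\big(r^{N-1}\phi_p(w')\big)'=r^{N-1}\big(w-u-\tau f(u)\big)\,,\quad w'(a)=0\,,\quad w(b)=0\,.
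\end{equation}

\begin{lemma}\label{Step}
Assume \eqref{nice} and let $w=S_{\tau,\mu}u$.
\begin{itemize}
\item[$(i)$] If $\tau>0$, then $J_\mu(w)+\frac1{4\tau}\|w-u\|^2\le J_\mu(u)$.
\item[$(ii)$] If $(\tau_n,\mu_n)\to(\tau,\mu)$, $u_n\to u$ uniformly and $T(u_n)$ is bounded, then $w_n=S_{\tau_n,\mu_n}u_n$ converges uniformly to $w$ and $T(w_n)$ is bounded.
\item[$(iii)$] For either sign, $\Theta^\pm(u)=0$ implies $\Theta^\pm(w)=0$. Moreover, $\Theta^+(w)\ge\delta$ implies $\Theta^+(u)\ge\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Comparing $w$ with $z=u$ gives
\[
\frac\mu p\,T(w)+\frac1{2\tau}\|w-u\|^2-\langle f(u),w-u\rangle\le\frac\mu p\,T(u)\,.
\]
It remains to use $F(w)\ge F(u)+f(u)(w-u)-\frac L2(w-u)^2$ and $\frac L2\le\frac1{4\tau}$.

$(ii)$ Since $F$ is bounded above, $(i)$ shows that $T(w_n)$ is bounded and that $\|w_n-u_n\|^2\le C\tau_n$. Let $\bar w$ be a uniform limit of a subsequence of $\{w_n\}$. If $\tau=0$, then $\bar w=u=w$. If $\tau>0$, we pass to the limit in the minimality of $w_n$, using the weak lower semicontinuity of $T$, and again find $\bar w=w$.

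$(iii)$ We may assume that $\tau>0$. The function $g(s)=s+\tau f(s)$ is strictly increasing, with $g(0)=0$ and $|g(\pm\delta)|\le\delta$. If $w$ has a local maximum at $\rho\in[a,b)$, then $w'(\rho)=0$. Moreover $w(\rho)\le g(u(\rho))$, since otherwise \eqref{EL} would give $w'>0$ immediately to the right of $\rho$. The reverse inequality holds at a local minimum.

Suppose that $\theta=\Theta^\pm(w)>0$, attained at points $r_0<\dots<r_k$. These points lie in distinct components of $\{w\ne0\}$. We can therefore move each $r_j$ to a maximum point of $|w|$ in its component without changing their order. Then $\pm(-1)^jg(u(r_j))\ge\theta$ for all $j$. Hence $\Theta^\pm(u)>0$, and $\Theta^\pm(u)\ge\delta$ if $\theta\ge\delta$.
\end{proof}

The point of the next result is that the constants do not depend on $a$, $b$, $\delta$, $L$ or $\sup F$.

\begin{prop}\label{Bounded}
Let $\xi_-<0<\xi_+$ and $\eta>0$. There are constants $C_0$ and $b_k$, depending only on $N$, $p$, $\xi_\pm$, $\eta$ and, for $b_k$, on $k$, with the following property. Let $f$ satisfy \eqref{nice} and
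\begin{equation}\label{eta}
F(\xi_\pm)\ge\eta\,,\qquad F\ge-1/\eta\ \text{ on }[\xi_-,\xi_+]\,.
\end{equation}
Then for all $a\in(0,1]$ and $b\ge b_k$ there are $\mu\in[1,2]$ and a solution $w$ of type $k$ of
\[
\mu\,\big(r^{N-1}\phi_p(w')\big)'+r^{N-1}f(w)=0\,,\quad w'(a)=0\,,\quad w(b)=0\,,
\]
such that $T(w)\le C_0\,(k+1)^N$.
\end{prop}

\begin{proof}
\emph{Step 1: initial data.} Set
\[
C_1=\frac2p\max|\xi_\pm|^p+\frac1\eta\,,\qquad C_2=3C_1+4\eta\,,\qquad\Lambda=\frac{NC_2}\eta\,(k+1)\,,
\]
and let $b_k=1+(k+1)(\Lambda+2)$ and $Q=[0,\Lambda]^{k+1}$. Write $\xi_j=\xi_+$ for even $j$ and $\xi_j=\xi_-$ for odd $j$. Note that $\Lambda>1$, and that $\delta<|\xi_j|$ because $F\le0$ on $[-\delta,\delta]$. For $t=(t_0,\dots,t_k)\in Q$, put $\rho_0=a$ and $\rho_{j+1}=\rho_j+t_j+2$, and define
\[
U_t(r)=\xi_j\,\min\{t_j,1\}\,\min\{1,\,r-\rho_j,\,\rho_{j+1}-r\}\quad\text{on }[\rho_j,\rho_{j+1}]\,,
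\]
with $U_t=0$ on $[\rho_{k+1},b]$. The map $t\mapsto U_t$ is continuous for the uniform norm, $T(U_t)$ is bounded, and $\Theta^-(U_t)=0$. If some $t_j$ vanishes, then $\Theta^+(U_t)=0$. Otherwise $U_t$ is of type $k$, with $m_j(U_t)=|\xi_j|\min\{t_j,1\}$.

Let $\rho=\rho_{k+1}$. On $[a,\rho]$ we have $\frac2p|U_t'|^p-F(U_t)\le C_1$. The same quantity is at most $-\eta$ outside a subset of length at most $3(k+1)$. Since $a\le1\le\rho$,
\begin{align*}
J_2(U_t)&\le3(k+1)(C_1+\eta)\,\rho^{N-1}-\eta\,\frac{\rho^N-a^N}N\\
&\le\rho^{N-1}\Big(C_2(k+1)-\frac{\eta\rho}N\Big)\,.
\end{align*}
The right-hand side is negative if $\rho>\Lambda$. Hence
\begin{equation}\label{level}
\begin{gathered}
J_2(U_t)\le c_k:=C_2(k+1)\Lambda^{N-1}\quad\text{for all }t\in Q\,,\\
J_2(U_t)<0\quad\text{if some }t_j=\Lambda\,.
\end{gathered}
\end{equation}

\emph{Step 2: iteration.} Fix an integer $M\ge1$ and let $\mu_i=2-i/M$. For $(\tau,t)\in[0,\tau_0]\times Q$, define
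\[
u_0=U_t\,,\qquad u_{i+1}=S_{\tau,\mu_{i+1}}u_i\quad(0\le i<M)\,.
\]
By Lemma~\ref{Step}, each $u_i$ depends continuously on $(\tau,t)$ for the uniform norm, and $\Theta^-(u_i)=0$. Since $J_{\mu_{i+1}}(u_i)=J_{\mu_i}(u_i)-T(u_i)/(pM)$, part $(i)$ of that lemma gives, for $\tau>0$,
\begin{equation}\label{sum}
J_1(u_M)+\sum_{i=0}^{M-1}\Big(\frac{\|u_{i+1}-u_i\|^2}{4\tau}+\frac{T(u_i)}{pM}\Big)\le J_2(U_t)\,.
\end{equation}
In particular $J_1(u_M)\le J_2(U_t)$, and this also holds for $\tau=0$.

\emph{Step 3: degree.} Consider the compact set
\[
Z=\big\{(\tau,t)\in[0,\tau_0]\times Q:\ \Theta^+(u_M)\ge\delta\,,\ \max|u_M|\le\delta\big\}\,.
\]
On $Z$ we have $J_1(u_M)\ge0$, because $F\le0$ on $[-\delta,\delta]$. By \eqref{level}, no point of $Z$ has $t_j=\Lambda$. By Lemma~\ref{Step}$(iii)$, no point of $Z$ has $t_j=0$. Therefore $Z$ is contained in the relatively open set
\[
O=\big\{(\tau,t)\in[0,\tau_0]\times(0,\Lambda)^{k+1}:\ \Theta^+(u_M)>0\big\}\,,
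\]
and $Z$ is exactly the zero set of the continuous map
\[
\Phi:O\to\R^{k+1}\,,\qquad\Phi(\tau,t)=\big(m_j(u_M)-\delta\big)_{0\le j\le k}\,.
\]
As $Z$ is compact, the general homotopy invariance of the Brouwer degree shows that $\deg(\Phi(\tau,\cdot),O_\tau,0)$ is independent of $\tau$, where $O_\tau=\{t:(\tau,t)\in O\}$. For $\tau=0$ the map is $t\mapsto(|\xi_j|\min\{t_j,1\}-\delta)_j$ on $(0,\Lambda)^{k+1}$, and its degree is $1$. Hence $(\tau_0,t)\in Z$ for some $t$.

\emph{Step 4: the limit $M\to\infty$.} For this pair $(\tau_0,t)$ we have $J_1(u_M)\ge0$, and $\Theta^+(u_i)\ge\delta$ for all $i$ by Lemma~\ref{Step}$(iii)$. By \eqref{level} and \eqref{sum}, there is an index $i=i(M)<M$ such that
\[
\frac M{4\tau_0}\,\|u_{i+1}-u_i\|^2+\frac{T(u_i)}p\le c_k\,.
\]
Along a sequence $M\to\infty$, the functions $u_{i(M)}$ converge uniformly to some $w\in X$, and $\mu_{i(M)+1}\to\mu\in[1,2]$. Then $T(w)\le p\,c_k$, $\Theta^-(w)=0$ and $\Theta^+(w)\ge\delta$. Lemma~\ref{Step}$(ii)$ gives $S_{\tau_0,\mu}w=w$, which by \eqref{EL} is the required equation. We can take $C_0=p\,C_2(NC_2/\eta)^{N-1}$.
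\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence result}\label{S:Exist}

\begin{thm}\label{Main}
Let $N>1$ and $p>1$, and assume {\rm(A1)--(A4)}. There is a constant $C$ such that, for every integer $k\ge0$, problem \eqref{P} has a solution $u$ with $u(0)>0$ and exactly $k$ nodes, all of them simple, and
\begin{equation}\label{bound}
\int_0^\infty\big(|u'|^p+|F(u)|\big)\,r^{N-1}dr\le C\,(k+1)^N.
\end{equation}
If {\rm(CS)} holds, then $u$ has compact support.
\end{thm}

Solutions with $u(0)<0$ are obtained by applying the theorem to $-f(-s)$, when this function satisfies (A4). If $N<p$ and (A3) holds, the theorem and Lemma~\ref{Energy} show that (A2) is necessary and sufficient for the existence of solutions with every number of nodes.

\begin{proof}[Proof of Theorem~\ref{Main}]
\emph{Step 1: truncation.} In case (A4)(a) we take for $\xi_+$ a positive zero of $f$ at which $F>0$. Fix $\eta>0$ such that \eqref{eta} holds with strict inequalities, and let $K=2C_0(k+1)^N$. Let $\Psi$ be given by Proposition~\ref{Pointwise}, with $\omega=\frac12\min W(\xi_\pm)$ if $N\le p$. It is continuous and nondecreasing, and it depends on $f$ only through $\xi_\pm$, $\eta$ and $\omega$.

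In case (a), set $s_+=\xi_+$. In cases (b), (c) and (d), the form of $\Psi$ allows us to choose $s_+\ge\xi_+$, and then $\varepsilon>0$, such that
\begin{equation}\label{splus}
\Psi\big(F^+(s_+)+\varepsilon\big)<s_+\,.
\end{equation}
Let $h=\max_{[0,s_+]}F$ and $s_-=\min\{\xi_-,-\Psi(h)\}$. Choose a continuous, compactly supported function $\tilde f$, equal to $f$ on $[s_-,s_+]$, such that $\tilde f=0$ on $[s_+,\infty)$ in case (a) and $\int_{s_+}^\infty|\tilde f|\le\varepsilon$ in the other cases. Let $\tilde F(s)=\int_0^s\tilde f$.

\emph{Step 2: approximate solutions.} Proposition~\ref{Approx} provides functions $f_n$ that satisfy \eqref{nice}, converge uniformly to $\tilde f$, and whose primitives satisfy $F_n\le\tilde F^+$ on $\R$. In case (a) they are negative on $[s_+,\infty)$. For large $n$, $F_n$ satisfies \eqref{eta} and, if $N\le p$, the corresponding function $W_n$ satisfies $W_n(\xi_\pm)\ge\omega$.

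Apply Proposition~\ref{Bounded} to $f_n$ on $[1/n,n]$ to obtain $\mu_n$ and $w_n$, and set $u_n(r)=w_n(\mu_n^{1/p}r)$. Then $u_n$ is a solution of type $k$ of \eqref{Pab}, with nonlinearity $f_n$, on an interval $[\alpha_n,\beta_n]$ with $\alpha_n\to0$ and $\beta_n\to\infty$. Moreover $T(u_n)=\mu_n^{1-N/p}\,T(w_n)\le K$. Let $E_n$ be its energy. By Lemma~\ref{Energy} and Proposition~\ref{Pointwise}, every nonzero critical value $m$ of $u_n$ satisfies
\begin{equation}\label{crit}
\tilde F^+(m)\ge F_n(m)>0\qquad\text{and}\qquad|m|\le\Psi\big(\tilde F^+(m)\big)\,.
\end{equation}

\emph{Step 3: $u_n$ takes its values in $[s_-,s_+]$.} The number $m=\max u_n$ is a positive critical value. Suppose that $m\ge s_+$. In case (a) we have $f_n(m)<0$, so $u_n$ would increase to the right of its maximum point. In the other cases $\tilde F^+(m)\le F^+(s_+)+\varepsilon$, and \eqref{crit} contradicts \eqref{splus}. Hence $u_n<s_+$.

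Since $u_n$ is of type $k$ and $u_n(\alpha_n)\ne0$, we have $0<u_n(\alpha_n)<s_+$. Thus $E_n\le F_n(u_n(\alpha_n))\le h$, and Proposition~\ref{Pointwise} gives $u_n\ge-\Psi(h)\ge s_-$.

\emph{Step 4: no nodal domain is lost.} By (A3) there is $\delta_0\in(0,\min|\xi_\pm|)$ such that, for $0<|s|\le\delta_0$, we have $\Psi(F^+(s))<|s|$ if $N>p$, and $F(s)\le0$ if $N\le p$. By \eqref{crit}, all the amplitudes of $u_n$ exceed $\delta_0$. Hence there are points $r_{0,n}<\dots<r_{k,n}$ with
\begin{equation}\label{alt}
(-1)^ju_n(r_{j,n})\ge\delta_0\,.
\end{equation}
By Lemma~\ref{Decay}, these points are bounded independently of $n$. For $N\le p$ we use here that $W_n(\pm\delta_0)\to W(\pm\delta_0)>0$.

\emph{Step 5: passage to the limit.} Extend $u_n$ by $u_n(\alpha_n)$ on $[0,\alpha_n]$. On $[\alpha_n,\beta_n]$ we have
\[
\phi_p(u_n'(r))=-r^{1-N}\int_{\alpha_n}^rs^{N-1}f_n(u_n)\,ds\,,
\]
and $f_n(u_n)$ is uniformly bounded. By Ascoli's theorem and this formula, a subsequence converges in $C^1_{\rm loc}([0,\infty))$ to a function $u$ with values in $[s_-,s_+]$ such that $\phi_p(u'(r))=-r^{1-N}\int_0^rs^{N-1}f(u)\,ds$ and $T(u)\le K$. The bounds of Lemma~\ref{Decay} pass to the limit and show that $u(r)\to0$ as $r\to\infty$. So $u$ solves \eqref{P}.

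Pointwise convergence gives $\Theta^-(u)=0$, and \eqref{alt} gives $\Theta^+(u)\ge\delta_0$. Thus $u$ is of type $k$. By Lemma~\ref{Energy}, $u(0)\ne0$ and all nodes are simple. Therefore $u(0)>0$ and there are exactly $k$ nodes.

Finally $F^-(u)\le|u'|^p$ and $F^+(u)\le E$, while equality in \eqref{diss} yields $\int_0^\infty E\,r^{N-1}dr=\frac{N-1}N\,T(u)$. This proves \eqref{bound}. The last assertion follows from Lemma~\ref{CSP}.
\end{proof}

\begin{remark}
For $N>p$ and a given $k$, the proof uses less than (A3) and (A4). It is enough that $F(s)<c\,(k+1)^{-p^*}|s|^{p^*}$ for all small $s\ne0$ and for a single $s\ge\xi_+$, where $c>0$ depends only on $N$, $p$, $\xi_\pm$ and $\eta$.
\end{remark}

\begin{remark}\label{Compare}
In \cite{DGM} and \cite{CDGM}, $F$ is negative on a punctured neighborhood of $0$, and $F(s)$ and $sf(s)$ are positive for large $|s|$. So (A1)--(A3) hold, and we check (A4). The growth condition of \cite{DGM} gives $sf(s)\le qF(s)$ for large $s$ and some $q<p^*$, whence (A4)(b). For \eqref{P}, the condition of \cite{CDGM} is that
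\[
\inf_{s_1,s_2\in[\alpha s,s]}\big(F(s_2)-\mu s_2f(s_2)\big)\Big(\frac{s^{p-1}}{f(s_1)}\Big)^{N/p}\to\infty\quad\text{as }s\to+\infty\,,
\]
for some $\alpha\in(0,1)$ and $\mu\ge\max\{\frac1p-\frac1N,0\}$. If $N>p$, it implies that $G(s)=F(s)/s^{p^*}$ eventually decreases. If the limit of $G$ were positive, the mean value theorem would give $s_1\in[\alpha s,s]$ with $f(s_1)\ge c\,s^{p^*-1}$. Taking $s_2=s$ we would get $sG'(s)\to-\infty$, contradicting $G\ge0$. So (A4)(b) holds. If $N=p$, the choice $s_2=\alpha s$ gives $F(s)\le(1+s^p)F(\alpha s)$ for large $s$. Hence $\log F(s)=O(\log^2s)$ and (A4)(c) holds.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Qualitative properties of the solutions}\label{S:Qual}

In \cite[Theorem 5.1]{DGM} the initial values form an increasing and unbounded sequence. This cannot hold under (A1)--(A4) alone: if $sf(s)<0$ for large $|s|$, all solutions are uniformly bounded. We recover it under the following assumption, which implies (A2) and (A3) and is satisfied in \cite{DGM}.
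\begin{itemize}
\item[(A5)] $f$ is locally Lipschitz on $\R\setminus\{0\}$, $F(s)\to\infty$ as $|s|\to\infty$, and there are $B<0<A$ such that $F<0$ on $(B,A)\setminus\{0\}$, $F(A)=F(B)=0$, and $sf(s)>0$ for $s\notin(B,A)$.
\end{itemize}
For $\lambda>A$, let $u_\lambda$ solve the equation in \eqref{P} with $u_\lambda(0)=\lambda$ and $u_\lambda'(0)=0$, on the maximal interval $[0,r_\lambda)$ where $E>0$; see Proposition~\ref{IVP}. Its zeros there are simple, and we denote their number by $\mathcal N(\lambda)$.

\begin{thm}\label{Order}
Assume {\rm(A1)}, {\rm(A4)} and {\rm(A5)}. There is a strictly increasing sequence $\lambda_k\to\infty$ such that $u_{\lambda_k}$, extended by $0$ if $r_{\lambda_k}<\infty$, solves \eqref{P} and has exactly $k$ nodes. Under {\rm(CS)} it has compact support.
\end{thm}

We follow the shooting argument of \cite{DGM,CGY}, with Theorem~\ref{Main} in place of their estimates for large $\lambda$. Two lemmas are needed, and neither uses (A4).

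\begin{lemma}\label{Time}
Assume {\rm(A5)} and let $e_0>0$. There is a constant $C_*$ with the following property. If $u$ solves the equation on an open interval $I$ on which $u\ne0$ and $0<E\le e\le e_0$, then $u$ has at most one critical point in $I$, and
\[
\big|\{r\in I:u(r)\notin[B,A]\}\big|\le C_*\,e^{1/p'}\,,\qquad\int_IE\,dr\le C_*\,e^{1/p'}.
\]
\end{lemma}

\begin{proof}
At a critical point $F(u)>0$, so $uf(u)>0$ and $|u|$ has a strict local maximum. Hence there is at most one critical point, and $I'=\{r\in I:u(r)\notin[B,A]\}$ is an interval. On $I'$ we have $0<F(u)\le e_0$, so $f(u)$ has constant sign, $|f(u)|\ge c(e_0)>0$, and $|u'|^p\le p'e$. Integrating the equation over $[\alpha,\beta]\subset I'$, we get
\[
\frac{c(e_0)}N\,\beta^{N-1}(\beta-\alpha)\le c(e_0)\int_\alpha^\beta r^{N-1}dr\le2\beta^{N-1}(p'e)^{1/p'}.
\]
This bounds $|I'|$, and hence $\int_{I'}E$. On $I\setminus I'$ we have $E\le|u'|^p$, so $E\le e^{1/p'}|u'|$, and the integral of $|u'|$ over this set is at most $2(A-B)$.
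\end{proof}

Suppose that $I=(\alpha,\beta)$ is such an interval and that $u(\beta)=0$. From $(rE)'=E-(N-1)|u'|^p$ and \eqref{Wu} we obtain
\begin{equation}\label{rE}
0\le\beta E(\beta)\le\alpha E(\alpha)+C_*E(\alpha)^{1/p'}-(N-1)\max_{[\alpha,\beta]}W(u)\,.
\end{equation}
If $u=u_\lambda$ and $\alpha$ is either $0$ or a zero of $u$, then $u$ leaves $[B,A]$ on $I$. In that case the maximum is at least $\omega_0:=\min\{W(A),W(B)\}>0$.

\begin{lemma}\label{Jump}
Assume {\rm(A5)} and let $\bar\lambda>A$.
\begin{itemize}
\item[$(i)$] $\mathcal N(\bar\lambda)$ is finite, and $\mathcal N(\lambda)=0$ for $\lambda$ close to $A$.
\item[$(ii)$] $\mathcal N(\bar\lambda)\le\mathcal N(\lambda)\le\mathcal N(\bar\lambda)+1$ for $\lambda$ close to $\bar\lambda$.
\item[$(iii)$] If $u_{\bar\lambda}(r)$ does not tend to $0$ as $r\to r_{\bar\lambda}$, then $\mathcal N$ is constant near $\bar\lambda$.
\end{itemize}
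In particular, $\mathcal N$ is bounded on bounded subsets of $(A,\infty)$.
\end{lemma}

\begin{proof}
Take $e_0=F(\bar\lambda)+1$.

$(i)$ Suppose that $u_{\bar\lambda}$ has infinitely many consecutive zeros $z_1<z_2<\cdots$. If $\inf_iE(z_i)>0$, Lemma~\ref{Time} bounds $z_{i+1}-z_i$, so $z_i=O(i)$. By \eqref{Wu}, $E(z_i)-E(z_{i+1})\ge(N-1)\omega_0/z_{i+1}$, which is not summable. Therefore $E(z_i)\to0$. By \eqref{rE}, the nonnegative sequence $z_iE(z_i)$ then eventually decreases by at least $(N-1)\omega_0/2$ at each step, which is absurd. Finally, a first zero of $u_\lambda$ requires $C_*F(\lambda)^{1/p'}\ge(N-1)\omega_0$ by \eqref{rE}, and this fails for $\lambda$ close to $A$.

$(ii)$ For $u_{\bar\lambda}$, the quantity $D(r)=rE(r)+2C_*E(r)^{1/p'}$ tends to $0$ as $r\to r_{\bar\lambda}$. This is clear if $r_{\bar\lambda}<\infty$. Otherwise it holds because $E$ is nonincreasing and, by Lemma~\ref{Time}, integrable beyond the last zero. Choose $\bar r\in(0,r_{\bar\lambda})$ beyond all the zeros, with $D(\bar r)<(N-1)\omega_0$. For $\lambda$ close to $\bar\lambda$, the solution $u_\lambda$ satisfies the same inequality and has $\mathcal N(\bar\lambda)$ zeros in $[0,\bar r]$. If it had two further consecutive zeros $z<z'$, with $z$ the first one after $\bar r$, then \eqref{rE} on $(\bar r,z)$ and on $(z,z')$ would give $0\le D(\bar r)-(N-1)\omega_0<0$.

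$(iii)$ In this case $\bar r$ can be chosen so that $D(\bar r)<(N-1)W(u_{\bar\lambda}(\bar r))$. This inequality persists for $\lambda$ close to $\bar\lambda$, and \eqref{rE} excludes any zero beyond~$\bar r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Order}]
The set $\{\lambda>A:\mathcal N(\lambda)\ge k+1\}$ is nonempty by Theorem~\ref{Main} and Lemma~\ref{Energy}. By Lemma~\ref{Jump} it is open and its infimum $\lambda_k$ exceeds $A$. So $\mathcal N(\lambda_k)\le k$, while $\mathcal N\ge k+1$ at points arbitrarily close to $\lambda_k$. Part $(ii)$ of that lemma gives $\mathcal N(\lambda_k)=k$ and $\lambda_{k+1}>\lambda_k$. Part $(iii)$ gives $u_{\lambda_k}(r)\to0$ as $r\to r_{\lambda_k}$. If $r_{\lambda_k}<\infty$, then also $E\to0$, so $u_{\lambda_k}'\to0$ and the extension by $0$ is a solution. Finally $\lambda_k\to\infty$ because $\mathcal N$ is bounded on bounded sets, and Lemma~\ref{CSP} gives the last assertion.
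\end{proof}

Estimate \eqref{bound} also gives an upper bound on the size of the support.

\begin{prop}\label{Size}
Assume {\rm(A1)}, {\rm(A4)}, {\rm(A5)} and {\rm(CS)}. The solution with $k$ nodes given by Theorem~\ref{Main} is supported in $[0,C(k+1)]$, with $C$ independent of $k$.
\end{prop}

\begin{proof}
Equality in \eqref{diss} gives $E(r)\le(N-1)\,r^{-N}T(u)$. By \eqref{bound}, $E\le1$ for $r\ge r_*:=C'(k+1)$. The set $\{r>r_*:u(r)\ne0\}$ has at most $k+1$ components. By Lemma~\ref{Time} with $e=e_0=1$, and since $|u'|^p\ge|F(u)|$ where $u\in[B,A]$, each has length at most $C_*+2\int_B^A|F|^{-1/p}$. This integral is finite by (CS) and because $f(A)f(B)\ne0$.
\end{proof}

We finally show that the thresholds in our assumptions are optimal. Parts $(i)$ and $(ii)$ below are the usual consequences of Pohozaev's identity. Part $(iii)$ adapts the analysis of Atkinson and Peletier \cite{AP}; for a related result on discs see \cite{AY}.

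\begin{prop}\label{Sharp}
Let $\ell>0$.
\begin{itemize}
\item[$(i)$] If $N>p$, there is $f$ satisfying {\rm(A1)--(A3)}, with $F(s)/s^{p^*}\to\ell$ as $s\to+\infty$, for which \eqref{P} has no nontrivial solution.
\item[$(ii)$] If $N>p$, there is $f$ satisfying {\rm(A1)}, {\rm(A2)} and {\rm(A4)}, with $F(s)/|s|^{p^*}\to\ell$ as $s\to0$, for which \eqref{P} has no nontrivial solution with $T(u)<\infty$.
\item[$(iii)$] If $N=p$, there is $f$ satisfying {\rm(A1)--(A3)}, with $s^{-p'}\log F(s)\to\ell$ as $s\to+\infty$, for which the number of nodes of the solutions of \eqref{P} is bounded.
\end{itemize}
\end{prop}

\begin{proof}
Let $N>p$ and $P(r)=r^NE+\frac N{p^*}\,r^{N-1}u\,\phi_p(u')$. Then $P(0)=0$ and
\[
P'=\frac N{p^*}\,r^{N-1}\big(p^*F(u)-uf(u)\big)\,.
\]
If $T(u)<\infty$, then $r^NE\to0$ by equality in \eqref{diss}, and $r^N|u'|^p\to0$ along a sequence $r\to\infty$. By Lemma~\ref{Decay}, $P\to0$ along this sequence. Hence $u\equiv0$ whenever $p^*F(s)-sf(s)$ has a strict constant sign for $s\ne0$. For $(ii)$, take $F(s)=\ell|s|^{p^*}/(1+|s|)$. For $(i)$, take $F(s)=\ell|s|^{p^*}-|s|^m$ with $1<m<p$; here $T(u)<\infty$ by Lemma~\ref{CSP}.

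$(iii)$ After multiplying $u$ by a constant, we may assume that $\ell=1$. Fix $0<\alpha<\beta<\min\{1,p'-1\}$ and consider the convex function $g(s)=s^{p'}-s^\beta$. Let $f$ be odd, continuous, and locally Lipschitz away from $0$, with $f<0$ and $F(s)\le-s^p$ on $(0,1)$, with $0<f\le e^g$ on $(1,\infty)$, and with $f=e^g$ for large $s$. Then (A5) holds. By Lemma~\ref{Jump}, it suffices to show that \eqref{P} has no solution $u$ with $\lambda=u(0)$ large.

Such a solution decreases as long as it is positive. Set $t=\log r$, $v=-ru'$, $Y=r^pf(u)$ and $\gamma=g'(\lambda)$. With dots denoting derivatives in $t$,
\[
\dot u=-v\,,\qquad(v^{p-1})^{\displaystyle\cdot}=Y\,,
\]
and $v,Y\to0$ as $t\to-\infty$. While $u\ge\lambda/2$ we also have $\dot Y=Y(p-g'(u)v)$. Since $g'(u)$ decreases from $\gamma$, integration gives
\[
v^{p-1}\big(p-\gamma v/p'\big)\le Y\le v^{p-1}\big(p-g'(u)\,v/p'\big)\,.
\]
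The first inequality means that $-dv/du\ge p'-\gamma v/p$. Together with the second, and with $Y>0$, this yields
\[
\frac{pp'}\gamma\big(1-e^{-\gamma(\lambda-u)/p}\big)\le v\le\frac{pp'}{g'(u)}\,,\qquad Y\le p\,v^{p-1}\le1\,.
\]
In the range $\lambda^\alpha\le\gamma(\lambda-u)\le2\lambda^\alpha$ we have $g'(u)=\gamma\,(1+O(\lambda^{\alpha-p'}))$, and therefore
\[
v=\frac{pp'}\gamma\big(1+O(\lambda^{\alpha-p'})\big)\,,\qquad\frac{d\log Y}{du}=g'(u)-\frac pv\ge\frac\gamma{2p}\,.
\]
Let $t_1,u_1,v_1,Y_1$ be the values at the point where $\gamma(\lambda-u)=2\lambda^\alpha$. Then $\log Y_1\le-\lambda^\alpha/(2p)$. From $e^{pt_1+g(u_1)}=Y_1\le1$ and $v_1^{p-1}\le e^{pt_1+g(\lambda)}$ we get $pt_1=-g(\lambda)+O(\lambda^\alpha)$. Hence
\[
\sigma:=t_1+\frac{u_1}{v_1}=\frac1p\Big(\frac{\lambda\gamma}{p'}-g(\lambda)\Big)+O(\lambda^\alpha)=\frac1p\Big(1-\frac\beta{p'}\Big)\lambda^\beta+O(\lambda^\alpha)\,.
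\]

While $1<u\le u_1$ we have $v\ge v_1$, so that $t\le\sigma-u/v_1$ and
\[
\log Y\le p\,(\sigma-u/v_1)+g(u)\,.
\]
Since $1/v_1$ has order $\lambda^{p'-1}$ and $\beta<p'-1$, the value $u=1$ is reached at some $t<0$. The right-hand side above is convex in $u$, and it is at most $-\lambda^\alpha/(2p)$ both at $u=1$ and at $u=u_1$. Thus $Y\le e^{-\lambda^\alpha/(2p)}$ on this range, which corresponds to a $t$-interval of length $O(\lambda^{p'})$. Once $u<1$, the function $v$ decreases. Consequently $v\le v_2:=v_1(1+\lambda^{-p'})$ for $t\ge t_1$, as long as $u>0$. It follows that
\[
u\ge u_1-v_2(t-t_1)=v_2\big(\sigma+O(1)-t\big)\,.
\]
For large $\lambda$, $u$ therefore stays positive up to $t=0$, that is, up to $r=1$, where $|u'|\le v_2<u<1$. At this point $E\le|u'|^p/p'-u^p<0$, contradicting Lemma~\ref{Energy}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix\section{}

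The first result is the approximation used in Section~\ref{S:Exist}.

\begin{prop}\label{Approx}
Let $f$ be continuous and compactly supported, with $f(0)=0$, and let $\varepsilon>0$. There is a function $f_\varepsilon$ satisfying \eqref{nice} such that $|f_\varepsilon-f|\le7\varepsilon$ and $F_\varepsilon\le F^+$ on $\R$, and such that $f_\varepsilon(s)<0$ whenever $s>0$ and $f(s)\le0$.
\end{prop}

\begin{proof}
Choose a Lipschitz function $g$ with $|g-f|\le\varepsilon$ on $\R$, and $\delta>0$ with $|f|\le\varepsilon$ on $[-\delta,\delta]$. The function
\[
f_\varepsilon(s)=\min\{|s|/\delta,1\}\,\big(g(s)-4\varepsilon\operatorname{sign}s\big)
\]
is globally Lipschitz. On $[0,\delta]$ we have $-6\varepsilon\le f_\varepsilon(s)\le-2\varepsilon s/\delta$, so $F_\varepsilon\le0$ there and $F_\varepsilon(\delta)\le-\varepsilon\delta\le F(\delta)$. On $[\delta,\infty)$ we have $f-5\varepsilon\le f_\varepsilon\le f-3\varepsilon$, so $F_\varepsilon\le F$ there. The negative half-line is treated symmetrically.
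\end{proof}

The second result is known, see \cite{CGY,CDGM}. We include the short proof.

\begin{prop}\label{IVP}
Assume {\rm(A1)} and {\rm(A5)}, and let $\lambda>A$. The solution $u_\lambda$ exists and is unique on a maximal interval $[0,r_\lambda)$ on which $E>0$, and $E(r)\to0$ as $r\to r_\lambda$ if $r_\lambda<\infty$. If $\bar r<r_\lambda$ and $\lambda_n\to\lambda$, then $r_{\lambda_n}>\bar r$ for large $n$, and $u_{\lambda_n}\to u_\lambda$ in $C^1([0,\bar r])$.
\end{prop}

\begin{proof}
Consider initial data with $E>0$ at a point $r_0$. If $u'(r_0)\ne0$, then $r_0>0$ and we take $u$ as the independent variable. The pair $(r,E)$ solves the locally Lipschitz system
\[
\frac{dr}{du}=\pm\big(p'(E-F(u))\big)^{-1/p},\qquad\frac{dE}{du}=\mp\frac{N-1}r\,\big(p'(E-F(u))\big)^{1/p'}.
\]
If $u'(r_0)=0$, then $u(r_0)\notin[B,A]$ and the problem reads
\[
u(r)=u(r_0)-\int_{r_0}^r\phi_{p'}\Big(\frac{s^N-r_0^N}{Ns^{N-1}}\Big)\,\phi_{p'}\big(\bar f(s)\big)\,ds\,,
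\]
where $\bar f(s)$ is the mean of $f(u)$ between $r_0$ and $s$ for the measure $r^{N-1}dr$. Here $f$ is Lipschitz near $u(r_0)$ and $\phi_{p'}$ is Lipschitz near $f(u(r_0))\ne0$, so the contraction principle applies. This gives local existence and uniqueness in both cases.

As long as $0<E\le F(\lambda)$, both $u$ and $u'$ are bounded, locally uniformly in $\lambda$. The solution can therefore be continued unless $E\to0$. The last assertion follows from these bounds, Ascoli's theorem and uniqueness.
\end{proof}

\end{document}
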